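\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\SUB}{\mathbf{SUBEXP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{5.8in}{\centerline{\textsc{#1}}\smallskip Given: #2\par Goal: #3}}\end{center}}

\title{The Approximability of Maximum Agreement\\ and Compatible Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of the \emph{maximum agreement subtree problem} (MAST). The input consists of $k$ rooted trees of arbitrary degree on the same $n$ leaves, and the goal is to find a largest set of leaves on which the trees coincide. Even for three trees, the best known approximation ratio has been $O(n/\log n)$, while the best known hardness factor, from 1996, has been $2^{\log^{1-\eps}n}$.

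We give a deterministic polynomial-time algorithm with ratio $n^{O(\log k/\log\log n)}$. We show that this is optimal up to the constant in the exponent for every $3\le k\le\log n$, unless $\NP\subseteq\SUB$. For fixed $k$, the lower bound is in fact equivalent to $\NP\not\subseteq\SUB$.

We also study the \emph{maximum compatible tree problem} (MCT), in which the input trees may be refined. Here we obtain the same ratio in quasi-polynomial time, and a matching lower bound against quasi-polynomial time for every $2\le k\le \log n$. The approximation bounds extend to the supertree versions of both problems.
\end{abstract}

\section{Introduction}

A consensus problem asks for the information that is common to several trees on the same leaves. Such problems are basic in phylogenetics, where different genes or inference methods suggest different histories for one set of species. In this work, we study two classical ones. The \emph{maximum agreement subtree problem} (MAST) \cite{FG} asks for a largest set of species on which all the trees are identical. The \emph{maximum compatible tree problem} (MCT) \cite{HS,HJWZ} asks for a largest set of species on which the trees have a common refinement. The problems coincide on binary trees. They differ in how they read a node with many children: MAST treats it as a simultaneous split, and MCT treats it as a split whose order is unknown.

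Our first motivation is a long-standing gap. With unbounded degrees, MAST is $\NP$-hard on three trees \cite{AK} and MCT is $\NP$-hard on two \cite{HJWZ}. In these cases neither problem can be approximated within $2^{\log^{1-\eps}n}$ in polynomial time unless $\NP$ has quasi-polynomial time algorithms \cite{HJWZ,GNBP}. The best known algorithms have ratio $O(n/\log n)$ \cite{Jansson,GNBP}. This leaves open whether a constant number of trees is already as hard to handle as an arbitrary number, for which the threshold is $n^{1-o(1)}$.

Our second motivation is to quantify the role of the number of trees. MAST is solvable in polynomial time on two trees and is essentially inapproximable on polynomially many. We would like to know how the difficulty grows between these extremes.

We show that the threshold for $k$ trees is $n^{\Theta(\log k/\log\log n)}$. For MAST this is the threshold for polynomial time, and for MCT it is the threshold for quasi-polynomial time.

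\subsection{Related work}

MAST is solvable in polynomial time on two trees \cite{SW}, and on any number of trees if one of them has bounded degree \cite{AK,FPT,Bryant}. MCT is solvable in polynomial time if both the number of trees and their degrees are bounded \cite{GW}.

Hein, Jiang, Wang and Zhang \cite{HJWZ} proved the $2^{\log^{1-\eps}n}$ lower bound for MAST on three trees. They used a self-improving product, in the manner of Karger, Motwani and Ramkumar \cite{KMR}. Guillemot, Nicolas, Berry and Paul \cite{GNBP} proved the same bound for MCT on two trees. For an unbounded number of trees, both problems are $\NP$-hard to approximate within $n^{1-\eps}$ \cite{Jansson,GNBP}.

On the algorithmic side, G\k{a}sieniec, Jansson, Lingas and \"Ostlin \cite{GJLO} gave a constant-factor approximation for MAST when both the number of trees and their height are constant. For arbitrary height, we know of no earlier algorithm with ratio $n^{1-\eps}$ for any $\eps>0$, even for three trees. Minimizing the number of \emph{discarded} leaves admits a $3$-approximation (see \cite{GNBP}), but this gives no guarantee once the optimum is below $2n/3$.

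The supertree versions allow the input trees to have different leaf sets \cite{JNSS,BN}. The agreement version has an $(n/\log n)$-approximation \cite{JNSS}.

\subsection{Our contributions}

Throughout, $n\ge4$ is the number of leaves, $k\ge2$ is the number of trees, logarithms are to base $2$, and algorithms are deterministic.

\subsubsection{Inapproximability results}

Let $\SUB=\bigcap_{\delta>0}\mathbf{DTIME}(2^{\ell^\delta})$, where $\ell$ is the input length. The assumption $\NP\not\subseteq\SUB$ asks only that satisfiability have no $2^{O(\ell^\delta)}$-time algorithm for \emph{some} $\delta>0$. It is implied by the Satisfiability Hypothesis, and it is not contradicted by the recently announced refutations of the Exponential Time Hypothesis (see \cite{SH}).

\begin{theorem}\label{thm:hard}
If $\NP\not\subseteq\SUB$, then there is a constant $c>0$ with the following property. Let $D\ge1$, and let $k=k(n)$ be computable in time $\poly(n)$, with $k\le\log n$ for large $n$. Then no algorithm with running time $2^{O(\log^D n)}$ achieves ratio
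\[
n^{\,c\log k/(D\log\log n)}
\]
\begin{enumerate}
\item for MAST on $k$ trees, if $k\ge3$;
\item for MCT on $k$ trees, if $k\ge2$.
\end{enumerate}
\end{theorem}

The case $D=1$ is polynomial time. For any fixed $\beta\in(0,1)$, the theorem gives polynomial hardness already on $\lceil\log^\beta n\rceil$ trees. Our assumption is stronger than the one in \cite{HJWZ}, but it cannot be weakened.

\begin{theorem}\label{thm:iff}
Fix $k\ge3$. MAST on $k$ trees has a polynomial-time $n^{c/\log\log n}$-approximation for every $c>0$ if and only if $\NP\subseteq\SUB$.
\end{theorem}

\subsubsection{Algorithmic results}

Our main result matches Theorem~\ref{thm:hard} for MAST. In particular, it gives ratio $n^{o(1)}$ whenever $k=(\log n)^{o(1)}$.

\begin{theorem}\label{thm:mast}
There is an algorithm for MAST that runs in time $\poly(n,k)$ and returns a solution of size at least $\OPT^{\,1-4\log k/\log\log n}$.
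\end{theorem}

For MCT we reach the same ratio with a different algorithm, which is not polynomial-time.

\begin{theorem}\label{thm:mct}
There is an algorithm for MCT that runs in time $n^{O(\log^2n)}\poly(k)$ and returns a solution of size at least $\OPT^{\,1-3\log k/\log\log n}$.
\end{theorem}

\begin{corollary}\label{cor:super}
The supertree versions of MAST and MCT can be approximated within $n^{O(\log k/\log\log n)}$ in polynomial and quasi-polynomial time, respectively.
\end{corollary}

The supertree versions contain the original problems, so Theorem~\ref{thm:hard} applies to them as well. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Previous ratio} & \textbf{Previous hardness} & \textbf{Threshold (this work)}\\
\hline
MAST, $k\ge3$ & $O(n/\log n)$ \cite{Jansson} & $2^{\log^{1-\eps}n}$ \cite{HJWZ} & $n^{\Theta(\log k/\log\log n)}$, poly time\\
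\hline
MCT, $k\ge2$ & $O(n/\log n)$ \cite{GNBP} & $2^{\log^{1-\eps}n}$ \cite{GNBP} & $n^{\Theta(\log k/\log\log n)}$, quasi-poly time\\
\hline
\end{tabular}
\caption{Approximability on $k\le\log n$ trees. The previous lower bounds assume that $\NP$ has no quasi-polynomial time algorithms. Ours assume $\NP\not\subseteq\SUB$.}
\label{tab}
\end{table}

\subsection{Proof techniques}

\textbf{Inapproximability.} Substituting one instance for the leaves of another multiplies the optima \cite{HJWZ,GNBP}. We iterate this product until the instance has subexponential size. Chandrasekaran et al.\ \cite{MBT} used this device to obtain an exponent of order $1/\log\log n$ for maximum binary trees in acyclic digraphs. To gain the factor $\log k$, we need a starting gap of $k^{\Omega(1)}$ on instances whose size is bounded by a polynomial that does not depend on $k$. We obtain it from derandomized graph products \cite{AFWZ}.

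\medskip\noindent
\textbf{Algorithm for MAST.} The dynamic program over pairs of leaves \cite{FPT,Bryant} must solve a weighted $k$-set packing problem in every state. Greedy packing loses a factor $k$ at every level of the recursion, which is too much for tall trees. We choose the heaviest few sets exactly and the others greedily. A leaf then pays for the greedy choice only when the subtree that contains it shrinks by a large factor. A similar balance between exact and approximate steps appears in the work of Berg\'e et al.\ \cite{BBDW} on twin-width.

\medskip\noindent
\textbf{Algorithm for MCT.} That dynamic program fails for MCT, because several subtrees of a solution may share the children of one input node. Instead, we guess a few leaves that cut the solution into small pieces. We show that pieces found separately can be glued together unless they meet a common input cluster that contains no guessed leaf. We find the pieces one after another, as in recursive greedy algorithms \cite{CP}, and charge each piece for its conflicts with the earlier ones. These charges add up across levels rather than multiply. One sampling step at the end then removes all conflicts.

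\subsection{Organization}

Section~\ref{sec:mast} contains the algorithm for MAST. Section~\ref{sec:hard} proves the lower bound and the necessity of its assumption. Section~\ref{sec:mct} contains the algorithm for MCT, and Section~\ref{sec:super} treats supertrees. Section~\ref{sec:open} lists the questions that remain.

\subsection{Preliminaries}

\paragraph{Trees.} Two sets \emph{cross} if they intersect and neither contains the other. We identify each node of a rooted tree with the set of leaf labels below it, called its \emph{cluster}. Thus a \emph{tree} on a label set $L$ is a family of nonempty, pairwise non-crossing subsets of $L$ that contains $L$ and all singletons. The \emph{children} of a cluster are the maximal clusters properly contained in it. A tree is \emph{binary} if every non-singleton cluster has two children. When we define a tree by listing clusters, we omit $L$ and the singletons.

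For nonempty $S\subseteq L$, the \emph{restriction} of $T$ to $S$ is $T|S=\{C\cap S:C\in T\}\setminus\{\emptyset\}$. A tree $T$ \emph{refines} a tree $T'$ on the same labels if $T\supseteq T'$. Every tree has a binary refinement.

\paragraph{The problems.} Let $T_1,\dots,T_k$ be trees on $L$, with repetitions allowed. A set $S\subseteq L$ is an \emph{agreement set} if $T_1|S=\dots=T_k|S$. It is \emph{compatible} if some tree on $S$ refines every $T_i|S$, or equivalently, if no two clusters of these restrictions cross. Every agreement set is compatible, and both properties are inherited by subsets.

\problem{Maximum Agreement Subtree (MAST)}{Trees $T_1,\dots,T_k$ on a set $L$ of $n$ labels.}{An agreement set of maximum size.}

\problem{Maximum Compatible Tree (MCT)}{Trees $T_1,\dots,T_k$ on a set $L$ of $n$ labels.}{A compatible set of maximum size.}

We write $\OPT$ for the optimum of the problem under discussion. A $\rho$-approximation returns a solution of size at least $\OPT/\rho$. We write $\lca_i(S)$ for the smallest cluster of $T_i$ that contains $S$, and $\alpha(G)$ for the independence number of a graph $G$.

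\section{A polynomial-time algorithm for MAST}\label{sec:mast}

In this section, we prove Theorem~\ref{thm:mast} through the following trade-off.

\begin{theorem}\label{thm:mast-b}
For every integer $b\ge2$, an agreement set of size at least $\OPT^{\,1-\log(2k)/\log b}$ can be found in time $2^{O(kb)}\poly(n,k)$.
\end{theorem}

Let $\eps=\log(2k)/\log b$, so that $b^\eps=2k$. If $\eps\ge1$, then a single label suffices, so we assume $\eps<1$.

\subsection{Packing heavy and light sets}

A \emph{packing} is a collection of pairwise disjoint sets. Finite sequences are padded with zeros.

\begin{lemma}\label{lem:pack}
Given a list of $k$-element sets with nonnegative integer weights and an integer $B\ge1$, we can find a packing $M$ with the following property, in time $2^{O(kB)}$ times a polynomial in the input size. If the list contains a packing with weights $w_1\ge w_2\ge\cdots$, then the weight of $M$ is at least
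\[
\sum_{j\le B}w_j+\frac1k\sum_{j>kB}w_j .
\]
\end{lemma}

\begin{proof}
We first find a heaviest packing $M_1$ with at most $B$ sets, by color-coding \cite{AYZ}. Within the stated time, one can construct a family of colorings of the ground set with $kB$ colors such that every set of at most $kB$ elements is colored injectively by one of them \cite{NSS}. For each coloring, dynamic programming over sets of colors finds a heaviest collection of sets in which no color occurs twice. We let $M_1$ be the best of these collections. Its weight is at least $\sum_{j\le B}w_j$.

Next we scan the sets that are disjoint from all members of $M_1$, in order of nonincreasing weight. We add each one that is disjoint from those already chosen. This gives at least a $1/k$ fraction of the weight of any packing of the scanned sets. Indeed, each member of such a packing meets a chosen set of at least its own weight, and each chosen set meets at most $k$ members.

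Finally, $M_1$ covers at most $kB$ elements, so it meets at most $kB$ members of the packing in the statement. The other members are scanned, and their total weight is at least $\sum_{j>kB}w_j$.
\end{proof}

The next lemma shows that concavity pays both for the factor $1/k$ and for the omitted terms.

\begin{lemma}\label{lem:ineq}
If $s_1\ge s_2\ge\dots\ge0$ have sum $s>0$, then
\[
\sum_{j\le 2b}s_j^{1-\eps}+\frac1k\sum_{j>2kb}s_j^{1-\eps}\ge s^{1-\eps}.
\]
\end{lemma}

\begin{proof}
Since $s_j\le s/j$, we have $s^\eps s_j^{1-\eps}\ge j^\eps s_j$. Moreover, $j^\eps\ge 2k$ for $j>b$. Hence $s^\eps$ times the left side is at least
\[
\sum_{j\le b}s_j+2k\sum_{b<j\le 2b}s_j+2\sum_{j>2kb}s_j .
\]
The range $b<j\le 2kb$ consists of $2k-1$ consecutive groups of $b$ terms, and the first group has the largest sum. So the middle term is at least $\sum_{b<j\le2kb}s_j$, and the total is at least $s$.
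\end{proof}

\subsection{The algorithm}

For nonempty $S\subseteq L$, let $\lambda(S)=(\lca_1(S),\dots,\lca_k(S))$. A \emph{state} is a vector $\lambda(\{x,y\})$ with $x,y\in L$, possibly equal. There are at most $n^2$ states. We write $\lambda'\prec\lambda$ if $\lambda'_i\subsetneq\lambda_i$ for every $i$. In that case, the \emph{key} of $\lambda'$ at $\lambda$ is the $k$-element set of pairs $(i,C_i)$, where $C_i$ is the child of $\lambda_i$ in $T_i$ that contains $\lambda'_i$.

We compute a set $A(\lambda)$ for every state, in order of nondecreasing $|\lambda_1|$.
\begin{enumerate}
\item If $\lambda=\lambda(\{x\})$, then $A(\lambda)=\{x\}$.
\item Otherwise, list the keys of all states $\lambda'\prec\lambda$, giving the key of $\lambda'$ the weight $|A(\lambda')|$. Apply Lemma~\ref{lem:pack} with $B=2b$. Let $A(\lambda)$ be the union of the sets $A(\lambda')$ whose keys are chosen.
\end{enumerate}
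The output is the largest of the sets $A(\lambda)$.

\begin{lemma}\label{lem:feas}
Each $A(\lambda)$ is an agreement set contained in $\bigcap_i\lambda_i$. In step 2, its size equals the weight of the chosen packing.
\end{lemma}

\begin{proof}
We use induction, and only step 2 needs an argument. Let $A_1,\dots,A_m$ be the chosen sets and let $A$ be their union. The keys are disjoint, so for every $i$ the sets $A_j$ lie in distinct children of $\lambda_i$. In particular, they are disjoint. A cluster of $T_i$ that meets $A$ either contains $\lambda_i$ or lies inside one child of $\lambda_i$. Therefore
\[
T_i|A=\{A\}\cup\bigcup_j T_i|A_j .
\]
By induction, the right side does not depend on $i$.
\end{proof}

\begin{lemma}\label{lem:size}
For every nonempty agreement set $S$, the vector $\lambda(S)$ is a state and $|A(\lambda(S))|\ge|S|^{1-\eps}$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The case $|S|=1$ is immediate. Otherwise, let $S_1,\dots,S_m$ be the children of the root of the common tree $T_i|S$, ordered so that $|S_1|\ge\dots\ge|S_m|$. Here $m\ge2$.

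For every $i$, the sets $S_j$ lie in distinct children of $\lca_i(S)$. Hence $\lambda(S)=\lambda(\{x,y\})$ for any $x\in S_1$ and $y\in S_2$, so $\lambda(S)$ is a state. Also $\lambda(S_j)\prec\lambda(S)$ for all $j$, and the keys of these states form a packing. By induction, the $j$-th largest weight in this packing is at least $|S_j|^{1-\eps}$. Lemmas~\ref{lem:pack}, \ref{lem:ineq} and \ref{lem:feas} now give the bound.
\end{proof}

Lemmas~\ref{lem:feas} and \ref{lem:size} prove Theorem~\ref{thm:mast-b}, since the algorithm makes at most $n^2$ calls to Lemma~\ref{lem:pack}.

\begin{proof}[Proof of Theorem~\ref{thm:mast}]
If $k>\sqrt{\log n}$, then the claimed exponent is negative and one label suffices. Otherwise, apply Theorem~\ref{thm:mast-b} with $b=\lceil\sqrt{\log n}\,\rceil$. Then $kb=O(\log n)$ and $\log(2k)/\log b\le4\log k/\log\log n$.
\end{proof}

\section{Hardness results}\label{sec:hard}

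In this section, we prove Theorems~\ref{thm:hard} and \ref{thm:iff}. Statements about $\OPT$ and \emph{feasible} sets apply to both problems unless we name one.

\subsection{Self-improvability}

The following product is that of \cite{HJWZ,GNBP}. We include the short argument that it multiplies optima.

\begin{definition}
Let $\cT=(T_1,\dots,T_k)$ and $\cT'=(T'_1,\dots,T'_k)$ be instances on $L$ and $L'$. The instance $\cT\otimes\cT'$ has label set $L\times L'$. Its $i$-th tree has the clusters $C\times L'$ for $C\in T_i$, and $\{x\}\times C'$ for $x\in L$ and $C'\in T'_i$.
\end{definition}

\begin{lemma}\label{lem:prod}
$\OPT(\cT\otimes\cT')=\OPT(\cT)\cdot\OPT(\cT')$.
\end{lemma}

\begin{proof}
Let $S\subseteq L\times L'$ be nonempty. Let $P$ be its projection to $L$, and let $S_x=\{y:(x,y)\in S\}$ for $x\in P$. The restriction of the $i$-th tree to $S$ is obtained from $T_i|P$ by replacing each leaf $x$ with a copy of $T'_i|S_x$. Each of its clusters is a union of whole fibers $\{x\}\times S_x$ or lies inside one fiber, and clusters of these two kinds never cross. Hence $S$ is feasible if and only if $P$ is feasible for $\cT$ and every $S_x$ is feasible for $\cT'$.
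\end{proof}

\subsection{A gap that grows with the number of trees}

We reduce from the following problem, which is $\NP$-hard for suitable rational constants $0<\mu_0<\mu_1<1$ \cite{BK}.

\problem{Gap Independent Set}{A graph $G=(V,E)$ with $m$ vertices and maximum degree at most $3$.}{Distinguish $\alpha(G)\ge\mu_1m$ (yes-instances) from $\alpha(G)\le\mu_0m$ (no-instances).}

We assume that $m$ is large, and note that $\alpha(G)\ge m/4$ always holds. The next lemma turns edge colorings into trees.

\begin{lemma}\label{lem:cherry}
Let $H$ be a nonempty simple graph with a proper edge coloring that uses colors from $\{1,\dots,k\}$, where $k\ge2$. Let $T_i$ be the tree on $V(H)$ whose clusters are the edges of color $i$. Then $\alpha(H)\le\OPT\le2\alpha(H)$. For MAST, moreover, $\OPT\le\max\{\alpha(H),2\}$.
\end{lemma}

\begin{proof}
On an independent set, all the trees restrict to a star, so $\OPT\ge\alpha(H)$. Two edges with a common endpoint have different colors and cross. So a compatible set induces a subgraph of maximum degree at most $1$, and has size at most $2\alpha(H)$. Finally, suppose that $|S|\ge3$ and $S$ contains an edge of color $i$. That edge is a cluster of $T_i|S$ but not of $T_j|S$ for $j\ne i$, so $S$ is not an agreement set.
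\end{proof}

\begin{lemma}\label{lem:gap}
There is an absolute constant $\eta>0$ with the following property. Suppose we are given an instance $G$ of \textsc{Gap Independent Set} and an integer $k\le m$, where $k\ge3$ for MAST and $k\ge2$ for MCT. In time $\poly(m)$ we can compute $k$ trees on at most $m^2$ labels, and positive rationals $y,z$ with $z\ge k^\eta y$, such that $\OPT\ge z$ for yes-instances and $\OPT\le y$ for no-instances.
\end{lemma}

\begin{proof}
\emph{Case 1: $k\ge k_0$, for a constant $k_0$ chosen below.} We use the graph product of \cite{AFWZ}. Fix a rational $\xi\in(0,1/24)$ such that $\theta:=(\mu_1-2\xi)/(\mu_0+\xi)>1$. For a constant $d=d(\xi)$, we can construct in polynomial time a $d$-regular graph on $V$ whose nontrivial normalized eigenvalues lie in $[-\xi,\xi]$ \cite{Alon}. This expander has $md^r$ walks with $r$ steps. For a set $I$ of $\beta m$ vertices, the fraction of these walks that stay inside $I$ is at most $(\beta+\xi)^r$. If $\beta>6\xi$, the fraction is also at least $\beta(\beta-2\xi)^r$ (see \cite{AFWZ} and \cite[Section~3]{HLW}).

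Let $r=\lfloor\log k/\log(24d)\rfloor$, and take $k_0\ge24d$ so that $r\ge1$. The vertices of a graph $H$ are the $r$-step walks whose vertex sets are independent in $G$. Two walks are adjacent in $H$ if $G$ has an edge between them. Then $\alpha(H)$ is the maximum, over independent sets $I$ of $G$, of the number of walks inside $I$. Since $\alpha(G)/m\ge1/4>6\xi$, the graph $H$ is nonempty. It has at most $md^r\le m^2$ vertices.

Each vertex of $G$ lies on at most $(r+1)d^r$ walks, so $H$ has maximum degree at most $3(r+1)^2d^r$. A greedy edge coloring therefore uses at most $6(r+1)^2d^r\le(24d)^r\le k$ colors. By Lemma~\ref{lem:cherry}, for both problems we may take
\[
z=\mu_1(\mu_1-2\xi)^r\,md^r,\qquad y=2(\mu_0+\xi)^r\,md^r .
\]
The ratio is $z/y=\mu_1\theta^r/2$. This is at least $k^\eta$ for all $k\ge k_0$ if $k_0$ is large enough and $\eta$ is small enough.

\medskip
\emph{Case 2: $k<k_0$.} A constant gap now suffices. We give variants of the reductions in \cite{HJWZ,GNBP}. Each has at most $4m+1$ labels and satisfies $\OPT=w+\alpha(G)$ for a known $w\le2m$. We then take $z=w+\mu_1m$ and $y=w+\mu_0m$. Their ratio is at least $(2+\mu_1)/(2+\mu_0)$, which exceeds $k_0^\eta$ if $\eta$ is small enough.

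For MAST, let $H$ be obtained by subdividing every edge of $G$ twice, so that $\alpha(H)=|E|+\alpha(G)$. Give the edges at each original vertex distinct colors from $\{1,2,3\}$. Each middle edge has only two neighboring edges, so the coloring extends to all of $H$. Lemma~\ref{lem:cherry} gives $\OPT=|E|+\alpha(G)$.

For MCT, let $H$ be the bipartite graph with sides $V\cup\{a'\}$ and $E\cup\{a\}$ in which each $e\in E$ is adjacent to its two endpoints and $a$ is adjacent to all of $V\cup\{a'\}$. The labels are the edges of $H$. For each vertex $u$ of $H$, the edges at $u$ form a cluster. It belongs to $T_1$ if $u$ is on the first side, and to $T_2=\dots=T_k$ otherwise.

The clusters of $u$ and $v$ cross on a set $S$ exactly when $uv\in S$ and both $u$ and $v$ have another edge in $S$. So the compatible sets are the edge sets of star forests. The least number of stars in a spanning star forest, counting isolated vertices, is the domination number $\gamma(H)$. Hence $\OPT=|V(H)|-\gamma(H)$.

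A minimum dominating set may be assumed to contain $a$ and not $a'$. It may also be assumed to avoid $E$, since each $e\in E$ can be replaced by an endpoint. Its remaining vertices then form a minimum vertex cover of $G$. Thus $\gamma(H)=1+m-\alpha(G)$, and $\OPT=|E|+1+\alpha(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $\NP\not\subseteq\SUB$, there is $\delta\in(0,1)$ such that \textsc{Gap Independent Set} cannot be solved in time $2^{O(m^\delta)}$. Let $c=\eta\delta/8$, and suppose that an algorithm as in the theorem exists. Given $G$, set
\[
\ell=\lceil m^{\delta/D}\rceil,\qquad n=2^\ell,\qquad k=k(n)\le \ell\le m,\qquad t=\Big\lfloor\frac{\ell}{2\log m}\Big\rfloor .
\]
Take the $t$-th power of the instance of Lemma~\ref{lem:gap}. It has at most $m^{2t}\le n$ labels.

If it has fewer than $n$ labels, we pad it with an ordered set $P$ of new labels. In each tree, the old label set and $P$ become the children of a new root. The prefixes of $P$ are clusters of $T_1$, and the suffixes of $P$ are clusters of the other trees. No three labels of $P$ are compatible, so padding increases the optimum by at most $2$, and hence by a factor of at most $3$. By Lemma~\ref{lem:prod}, the final instance has $\OPT\ge z^t$ in the yes case and $\OPT\le3y^t$ in the no case.

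We have $\log m\le(D/\delta)\log\ell$. So for large $m$ we have $t\ge\delta\ell/(4D\log\ell)$, and
\[
(z/y)^t\ge k^{\eta t}\ge n^{\eta\delta\log k/(4D\log\log n)}=\rho^2,
\qquad\text{where }\rho=n^{c\log k/(D\log\log n)} .
\]
For large $m$ we also have $\rho>3$. A $\rho$-approximation therefore returns more than $3y^t$ labels exactly in the yes case. The total running time is $2^{O(\ell^D)}=2^{O(m^\delta)}$, a contradiction.
\end{proof}

\subsection{Necessity of the assumption}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The ``only if'' direction follows from Theorem~\ref{thm:hard} with $D=1$. For the other direction, suppose that $\NP\subseteq\SUB$ and fix $C\ge1$. We show that the algorithm of Section~\ref{sec:mast} can be run in polynomial time with $b=\lceil\log^Cn\rceil$. Its ratio is then at most $n^{\log(2k)/(C\log\log n)}$, and $C$ is arbitrary.

The only expensive step is finding a heaviest packing of at most $B=2b$ sets. We shrink this instance with the standard sunflower rule. First keep only the heaviest copy of each set. While more than $k!(kB)^k$ sets remain, the sunflower lemma \cite{ER} finds in polynomial time $kB+1$ sets whose pairwise intersections all equal the same core. We delete the lightest of them.

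This does not change the optimum. Suppose that a packing of at most $B$ sets uses the deleted set. Its other members avoid the core and cover at most $k(B-1)$ elements. So they avoid one of the other $kB$ sets of the sunflower, which can replace the deleted set.

The weights are at most $n$ and $k$ is fixed, so after renaming elements the reduced instance has $(\log n)^{O(1)}$ bits. We can find its optimal packing with $(\log n)^{O(1)}$ queries to an $\NP$ language, each of length $(\log n)^{O(1)}$. As $\NP\subseteq\SUB$, each query can be answered in time $O(n)$.
\end{proof}

\section{A quasi-polynomial-time algorithm for MCT}\label{sec:mct}

In this section, we prove the following trade-off. Theorem~\ref{thm:mct} is the case $B=\lceil\log n\rceil$, because $\log(4k)\le3\log k$.

\begin{theorem}\label{thm:mct-B}
For every integer $2\le B\le n$, a compatible set of size at least $\OPT^{\,1-\log(4k)/\log B}$ can be found in time $n^{O(B\log_Bn)}\poly(k)$.
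\end{theorem}

\subsection{Structural properties of common refinements}

An \emph{input cluster} is a node of one of $T_1,\dots,T_k$. Nodes of different trees count as different input clusters, even if they are equal as sets. A cluster is \emph{$X$-free} if it is disjoint from $X$.

A \emph{frame} on a nonempty set $X\subseteq L$ is a binary tree on $X$ that refines every $T_i|X$. So $X$ is compatible if and only if it has a frame, and restrictions of frames are frames. We draw an extra edge above the root of a frame, so that every node has an edge above it.

\begin{definition}
Let $F$ be a frame on $X$, let $Y$ be disjoint from $X$, and let $G$ be a frame on $X\cup Y$ with $G|X=F$. Then $G$ arises from $F$ by subdividing edges and hanging an $X$-free subtree from each subdivision node. A label of $Y$ \emph{attaches at} a node $v\in F$ if its subtree hangs from the edge above $v$. If all labels of $Y$ attach at $v$, we say that $G$ \emph{extends $F$ by $Y$ at $v$}.
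\end{definition}

Suppose that $F'$ extends $F$ by $X'$ at $v$. We call a node $u\in F'$ \emph{open} if $u\cap X\in\{\emptyset,v\}$. There are $2|X'|+1$ open nodes. The edges above them are the parts of the subdivided edge above $v$, together with the edges of the hanging subtrees. Consequently, a frame $G$ with $G|(X\cup X')=F'$ extends $F$ at $v$ if and only if all its labels outside $X\cup X'$ attach at open nodes of $F'$.

The first lemma splits a solution into small pieces.

\begin{lemma}\label{lem:split}
Let $F$ be a frame on $X$, and let $G$ extend $F$ by a set $Y$ of $s\ge1$ labels at $v$. There is $X'\subseteq Y$ with $1\le|X'|\le2B$ such that the following holds. For each node $u$ of $G|(X\cup X')$, let $Y_u$ be the set of labels of $Y\setminus X'$ that attach at $u$. Then $|Y_u|<s/B$ for every $u$, and every $(X\cup X')$-free input cluster meets at most one set $Y_u$.
\end{lemma}

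\begin{proof}
Order $X\cup Y$ so that every cluster of $G$ is an interval. Let $g=\lceil s/(2B)\rceil$, and let $X'$ consist of every $g$-th label of $Y$. Then $|X'|=\lfloor s/g\rfloor$ lies between $1$ and $2B$. An interval that avoids $X\cup X'$ has at most $g-1<s/(2B)$ labels.

The set $Y_u$ is the difference between the largest and the smallest cluster of $G$ whose intersection with $X\cup X'$ is $u$. It is therefore a union of at most two intervals that avoid $X\cup X'$, and $|Y_u|<s/B$.

Let $C$ be an $(X\cup X')$-free input cluster that meets $Y$. Since $G$ is a frame, $C\cap(X\cup Y)$ is a cluster of $G$. It is $(X\cup X')$-free, so it lies in a single hanging subtree.
\end{proof}

The second lemma shows that the last condition is also enough to put pieces back together.

\begin{lemma}\label{lem:glue}
Let $F$ be a frame on $X$ with distinct nodes $v_1,\dots,v_m$. For each $j$, let $G_j$ extend $F$ by $Y_j$ at $v_j$. Suppose that no $X$-free input cluster meets two of the sets $Y_j$. Then there is a frame $G$ on $W=X\cup Y_1\cup\dots\cup Y_m$ with $G|X=F$ in which, for each $j$, the labels of $Y_j$ attach at $v_j$.
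\end{lemma}

\begin{proof}
Singletons are clusters, so the sets $Y_j$ are disjoint. The frames $G_j$ modify different edges of $F$. Let $G$ be the binary tree obtained by making all these modifications. We must show that $C\cap W\in G$ for every input cluster $C$ that meets $W$.

Suppose that $C$ is $X$-free. Then $C\cap W=C\cap(X\cup Y_j)$ for one index $j$. This is an $X$-free cluster of $G_j$, so it is a node of a hanging subtree and hence a cluster of $G$.

Otherwise, $u=C\cap X$ is a node of $F$. For every $j$, the set $C\cap(X\cup Y_j)$ is a cluster of $G_j$ whose intersection with $X$ is $u$. If $v_j\ne u$, then $G_j$ has only one such cluster. So $C$ contains all of $Y_j$ when $v_j\subsetneq u$, and none of $Y_j$ otherwise. If $v_j=u$, then $C\cap Y_j$ consists of the subtrees that hang below some point of the edge above $u$. Altogether, $C\cap W$ is the set of labels below one node of $G$, namely the lower end of the edge above $u$ or one of its subdivision nodes.
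\end{proof}

\subsection{Finding a plan with few conflicts}

We first build an object that is as large as the optimum but may violate the condition of Lemma~\ref{lem:glue}.

\begin{definition}
Let $F$ be a frame on $X$, let $v\in F$, and let $s\ge1$. A \emph{layout} for $(F,v,s)$ consists of
\begin{enumerate}
\item a frame $F'$ that extends $F$ by a set $X'$ at $v$, where $1\le|X'|\le2B$;
\item distinct open nodes $v_1,\dots,v_m$ of $F'$, where $m\ge0$, and integers $1\le s_j<s/B$ with $|X'|+\sum_js_j=s$.
\end{enumerate}
A \emph{plan} $\Pi$ for $(F,v,s)$ is a layout together with a plan $\Pi_j$ for $(F',v_j,s_j)$ for each $j$. The plans $\Pi_j$ are the \emph{children} of $\Pi$. The \emph{entries} of $\Pi$ are the labels of $X'$ and the entries of its children. They form a multiset $Y(\Pi)$ of size $s$ that avoids $X$.
\end{definition}

A \emph{subplan} of $\Pi$ is $\Pi$ itself or a subplan of one of its children. Sizes drop by a factor of more than $B$ from parent to child, so every entry belongs to at most $\log_Bs$ proper subplans.

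A \emph{price function} $p$ assigns a nonnegative integer to each input cluster. For a set or multiset $Y$ of labels, we write
\[
p(Y)=\sum_{C:\,C\cap Y\ne\emptyset}p(C).
\]
Let $y$ be an entry of a child of $\Pi$. In each input tree, there is a unique maximal $(X\cup X')$-free cluster that contains $y$. We call these $k$ clusters the \emph{blocks of $y$ at $\Pi$}. For $1\le l\le m+1$, let $q_l(C)$ be the number of entries of $\Pi_1,\dots,\Pi_{l-1}$ that have $C$ as a block at $\Pi$. The number of \emph{conflicts} of $\Pi$ is defined recursively by
\[
\conf(\Pi)=\sum_{l=1}^m\Big(\conf(\Pi_l)+q_l\big(Y(\Pi_l)\big)\Big).
\]

The procedure $\textsc{Solve}(F,v,s,p)$ takes a price function $p$ that is supported on $X$-free clusters. It does the following for every layout for $(F,v,s)$.
\begin{enumerate}
\item Let $p'$ be obtained from $p$ by setting to zero the price of every cluster that meets $X'$.
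\item For $l=1,\dots,m$, compute $q_l$ from $\Pi_1,\dots,\Pi_{l-1}$, and let $\Pi_l=\textsc{Solve}(F',v_l,s_l,p'+q_l)$. Discard the layout if one of these calls fails.
\end{enumerate}
Among the resulting plans, it returns one that minimizes $p(Y(\Pi))+\conf(\Pi)$. It fails if there is none. Note that $p'+q_l$ is supported on $(X\cup X')$-free clusters, as the recursive call requires.

\begin{lemma}\label{lem:solve}
Suppose that some frame $G$ extends $F$ by a set $O$ of $s$ labels at $v$. Then $\textsc{Solve}(F,v,s,p)$ returns a plan $\Pi$ with
\[
p(Y(\Pi))+\conf(\Pi)\le p(O)+ks\log_Bs .
\]
\end{lemma}

\begin{proof}
We use induction on $s$. Apply Lemma~\ref{lem:split} to obtain $X'$, and let $F'=G|(X\cup X')$. Let $O_1,\dots,O_m$ be the nonempty classes into which the lemma divides $O\setminus X'$, and let $v_1,\dots,v_m$ be the nodes at which they attach. These nodes are open, so with $s_l=|O_l|$ we obtain a layout. It suffices to bound the cost of the plan $\Pi$ built from this layout.

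The frame $G|(X\cup X'\cup O_l)$ extends $F'$ by $O_l$ at $v_l$. By induction, every recursive call succeeds, and
\begin{equation}\label{eq:ind}
(p'+q_l)(Y(\Pi_l))+\conf(\Pi_l)\le(p'+q_l)(O_l)+ks_l(\log_Bs-1).
\end{equation}
The functions $p'$ and $q_l$ are supported on $(X\cup X')$-free clusters, and each such cluster meets at most one set $O_l$. Hence
\begin{equation}\label{eq:opt}
p(X')+\sum_lp'(O_l)=p(O),\qquad
\sum_lq_l(O_l)\le\sum_Cq_{m+1}(C)=k\sum_ls_l .
\end{equation}
We also have $p(Y(\Pi))\le p(X')+\sum_lp'(Y(\Pi_l))$. Combining this with \eqref{eq:ind} and \eqref{eq:opt} gives
\begin{align*}
p(Y(\Pi))+\conf(\Pi)
&\le p(X')+\sum_l\Big((p'+q_l)(Y(\Pi_l))+\conf(\Pi_l)\Big)\\
&\le p(O)+k\sum_ls_l+k(\log_Bs-1)\sum_ls_l\\
&\le p(O)+ks\log_Bs .
\end{align*}
The argument includes the case $m=0$, in which there is no recursive call.
\end{proof}

\subsection{Removing the conflicts}

\begin{lemma}\label{lem:round}
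Given a plan $\Pi$ for $(F,v,s)$ with $\conf(\Pi)\le ks\log_Bs$, we can find in polynomial time a set $Z$ such that some frame extends $F$ by $Z$ at $v$ and $|Z|\ge s^{1-\log(4k)/\log B}$.
\end{lemma}

\begin{proof}
Consider a subplan $\Sigma$ with children $\Sigma_1,\dots,\Sigma_m$, and an entry $y$ of $\Sigma_j$. For $l>j$, we say that $\Sigma_l$ \emph{threatens} $y$ if some block of $y$ at $\Sigma$ meets $Y(\Sigma_l)$. Let $d(y)$ be the total number of subplans that threaten $y$. Every threat is counted at least once in $\conf(\Pi)$, so $\sum_yd(y)\le\conf(\Pi)$.

Switch each proper subplan of $\Pi$ on with probability $1/k$, independently. An entry \emph{survives} if all proper subplans to which it belongs are on and all subplans that threaten it are off. For a subplan $\Sigma$, let $Z(\Sigma)$ consist of its surviving entries, and let $Z=Z(\Pi)$.

\medskip
\emph{Feasibility.} Let $\Sigma$ be a subplan for $(E,u,r)$, where $E$ is a frame on $X$. We show by induction that the entries of $Z(\Sigma)$ are distinct labels and that some frame extends $E$ by $Z(\Sigma)$ at $u$. Let the layout of $\Sigma$ consist of a frame $E'$ on $X\cup X'$ and open nodes $u_1,\dots,u_m$. By induction, for each $j$ some frame extends $E'$ by $Z(\Sigma_j)$ at $u_j$.

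Suppose that an $(X\cup X')$-free input cluster contains an entry $y\in Z(\Sigma_j)$ and an entry of $Z(\Sigma_l)$, where $j<l$. This cluster lies inside a block of $y$ at $\Sigma$, so $\Sigma_l$ threatens $y$. But $\Sigma_l$ is on, since one of its entries survives. This contradicts the survival of $y$.

So the sets $Z(\Sigma_j)$ are disjoint, and Lemma~\ref{lem:glue} applied to $E'$ gives a frame on $X\cup X'\cup\bigcup_jZ(\Sigma_j)$. The nodes $u_j$ are open, so this frame extends $E$ at $u$. Restricting it to $X\cup Z(\Sigma)$ completes the induction.

\medskip
\emph{Size.} Let $h=\log_Bs$. An entry $y$ belongs to at most $h$ proper subplans, and none of them threatens it. Since $(1-1/k)^k\ge1/4$, it survives with probability at least $k^{-h}4^{-d(y)/k}$. The average of $d(y)$ over the $s$ entries is at most $kh$. By convexity,
\[
\mathbb E|Z|\ge s\,k^{-h}4^{-h}=s^{1-\log(4k)/\log B}.
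\]
There are at most $s$ subplans, and each survival event prescribes the values of some of the switches. So the conditional expectation of $|Z|$ under any partial setting of the switches can be computed in polynomial time. Fixing the switches one by one, without decreasing it, yields the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mct-B}]
Let $\eps=\log(4k)/\log B$. If $\eps\ge1$ or $\OPT=1$, then one label suffices. For every $x\in L$ and $1\le s<n$, run \textsc{Solve} on the one-leaf frame $\{\{x\}\}$, its only node, the size $s$, and zero prices. Whenever it returns a plan with at most $ks\log_Bs$ conflicts, apply Lemma~\ref{lem:round} to obtain a compatible set $\{x\}\cup Z$. Output the largest set found.

Let $S$ be an optimal set, let $x\in S$, and let $s=|S|-1$. Any frame on $S$ extends the one-leaf frame at its only node. By Lemmas~\ref{lem:solve} and \ref{lem:round}, the output has size at least $1+s^{1-\eps}\ge\OPT^{1-\eps}$.

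A layout is specified by inserting at most $2B$ labels into $F$, each on one of fewer than $2n$ edges, and by listing at most $4B+1$ pairs $(v_j,s_j)$. So each call examines $n^{O(B)}$ layouts and makes $n^{O(B)}$ recursive calls. The recursion has depth at most $1+\log_Bn$, which gives the running time.
\end{proof}

For fixed $k$, the dependence on $D$ in Theorem~\ref{thm:hard} is also optimal. Theorem~\ref{thm:mast-b} with $b=\lceil\log^{D-1/2}n\rceil$ runs in time $2^{O(\log^Dn)}$. So does Theorem~\ref{thm:mct-B} with $B=\lceil\log^{D-2}n\rceil$, for $D\ge3$. Both give ratio $n^{O(\log k/(D\log\log n))}$.

\section{Extension to supertrees}\label{sec:super}

In the supertree problems, each $T_i$ has its own label set $L_i$, and $n=|\bigcup_iL_i|$. A set $S\subseteq\bigcup_iL_i$ is feasible if there is a tree $R$ on $S$ such that $R|(S\cap L_i)$ equals $T_i|(S\cap L_i)$ whenever $S\cap L_i\neq\emptyset$. In the compatible version, ``equals'' is replaced by ``refines''. Feasibility is again inherited by subsets.

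\begin{proof}[Proof of Corollary~\ref{cor:super}]
We may assume that $k\le\sqrt{\log n}$, since otherwise the claimed ratio is trivial. Partition the labels into at most $2^k$ classes according to the set $\{i:x\in L_i\}$. A subset of one class is feasible exactly when it is an agreement set (respectively, a compatible set) of the trees that contain this class. Some class contains a $2^{-k}$ fraction of an optimal solution.

For each class, we restrict these trees to the class and run Theorem~\ref{thm:mast-b} with $b=\lceil\sqrt{\log n}\,\rceil$, or Theorem~\ref{thm:mct-B} with $B=\lceil\log n\rceil$. Classes with fewer than $\lceil\log n\rceil$ labels are solved by exhaustive search. We return the best result. The additional loss is $2^k\le n^{1/\sqrt{\log n}}=n^{o(1/\log\log n)}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that the best ratio for MAST in polynomial time, and for MCT in quasi-polynomial time, is $n^{\Theta(\log k/\log\log n)}$ unless $\NP\subseteq\SUB$. Two questions remain.

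\medskip\noindent
\textbf{MCT in polynomial time.} Our results do not determine the polynomial-time threshold for MCT. For fixed $k$ and $\eps>0$, Theorem~\ref{thm:mct-B} with constant $B$ gives ratio $n^\eps$ in time $n^{O(\log n)}$. We do not know how to store and reuse the recursive calls, because their prices depend on earlier choices. Can ratio $n^\eps$ be achieved in polynomial time, at least on two trees?

\medskip\noindent
\textbf{The constant in the exponent.} Our upper and lower bounds for MAST differ by a constant factor in the exponent. By Theorem~\ref{thm:iff}, the true constant depends on the time complexity of $\NP$-complete problems. Can it be determined under the Satisfiability Hypothesis?

\end{document}
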